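\documentclass[oneside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Prox}{Prox}

\title[A Short Proof of the Li--Yau--Hamilton Inequality on the JKO Scheme]
{A Short Proof of the Li--Yau--Hamilton Inequality on the JKO Scheme
for the Granular-Medium Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
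We give a short proof of Coudreuse's asymptotic Li--Yau--Hamilton estimate for
the JKO scheme of the granular-medium equation on the torus, with the same
hypotheses and constants. The proof uses no regularity theory for the
Monge--Amp\`ere equation and never differentiates that equation. One step of the
scheme is controlled by a three-point inequality, which comes from comparing
masses on a superlevel set. A single induction then covers all initial data and
all potentials, with a relative error $O(\tau\log(1/\tau))$ in the time step.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the granular-medium equation
\[
  \partial_t\rho_t=\Delta\rho_t+\nabla\cdot(\rho_t\nabla V+\rho_t\nabla W*\rho_t)
\]
on the torus $\T^d=\R^d/\mathbb{Z}^d$. Its purpose is to prove, by elementary
means, the Li--Yau--Hamilton inequality for the time discretization of this
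equation by the scheme of Jordan, Kinderlehrer and Otto \cite{JKO}.

For positive solutions of the heat equation, Li and Yau \cite{LY} proved that
$\Delta\log\rho_t\geq-\frac{d}{2t}$, and Hamilton \cite{Ham} obtained the matrix
form $D^2\log\rho_t\succeq-\frac1{2t}$. A discrete counterpart on the torus was
found by Lee \cite{Lee}, for regular data and with a loss in the constant. His
method is to show that each step of the scheme improves semi-convexity, and to
iterate. Coudreuse \cite{Cou} extended the estimate to arbitrary data and to the
granular-medium equation, and recovered the constant $\frac12$ in the limit of
small time steps. He later applied the same strategy to Aronson--B\'enilan
estimates in dimensions one and two \cite{Cou2}.

To our knowledge, the proof in \cite{Cou} is the only one available. It relies on
Caffarelli's regularity theory \cite{Caf92} to apply a maximum principle to the
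twice differentiated Monge--Amp\`ere equation. A first appendix redoes this with
vanishing finite differences, to reach non-smooth data. A second appendix studies
the resulting nonlinear recursion, with four cases according to whether the
potentials vanish and whether the datum is semi-convex. We keep the strategy of
Lee and Coudreuse, but we need neither the regularity theory nor the content of
these appendices.

\subsection{Main results}

We work under the assumptions of \cite{Cou}. The potentials $V,W$ belong to
$C^{2,1}(\T^d)$, and the following constants are nonnegative.
\begin{itemize}
  \item \emph{Semi-convexity:} $D^2V\succeq-\lambda_V$ and $D^2W\succeq-\lambda_W$.
  \item \emph{Third derivatives:} $|\nabla\partial_{\nu\nu}V|_1\leq L_V$ and
  $|\nabla\partial_{\nu\nu}W|_1\leq L_W$ a.e., for every unit vector $\nu$.
\end{itemize}
We put
\[
  \lambda^*=\lambda_V+\lambda_W,\qquad L^*=\tfrac12L_V+L_W,\qquad
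  \Lambda=2\lambda^*+L^*.
\]
As usual $W$ is even (see Remark \ref{rem:normalization}). The energy and the
pressure are
\[
  \mathcal F[\rho]=\int_{\T^d}\Big(\log\rho+V+\frac12W*\rho\Big)\dd\rho,
  \qquad u[\rho]=\log\rho+V+W*\rho,
\]
with $\mathcal F[\rho]=+\infty$ if $\rho$ has no density. A \emph{JKO flow} with
step $\tau>0$ starting from $\rho_0\in\mathcal P(\T^d)$ is any sequence with
$\rho_0^\tau=\rho_0$ and
\[
  \rho^\tau_{n+1}\in\Prox_\tau[\rho^\tau_n],\qquad
  \Prox_\tau[\eta]:=\argmin_{\sigma\in\mathcal P(\T^d)}
  \Big\{\mathcal F[\sigma]+\frac1{2\tau}W_2^2(\sigma,\eta)\Big\}.
\]
We write $\rho^\tau_t=\rho^\tau_n$ for $t\in[n\tau,(n+1)\tau)$.

Given $\lambda_0\in(0,+\infty]$, let $Y$ solve $Y'=2-\Lambda Y$ with
$Y(0)=1/\lambda_0$. Explicitly,
\begin{equation}\label{eq:Y}
  \frac1{Y(t)}=
  \begin{cases}
    \dfrac{\lambda_0}{2\lambda_0t+1}&\text{if }\Lambda=0,\\[3mm]
    \dfrac{\Lambda\lambda_0}{\Lambda e^{-\Lambda t}+2\lambda_0(1-e^{-\Lambda t})}
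      &\text{if }\Lambda>0.
  \end{cases}
\end{equation}
For $\lambda_0=+\infty$ these expressions read $\frac1{2t}$ and
$\frac{\Lambda}{2(1-e^{-\Lambda t})}$, and the hypothesis
$D^2u[\rho_0]\succeq-\lambda_0$ is void, so that $\rho_0$ is any probability
measure. The following is the main theorem of \cite{Cou} (Theorem 4.1 there),
with its two cases stated together.

\begin{theorem}[Asymptotic Li--Yau--Hamilton estimate]\label{thm:main}
Let $\lambda_0\in(0,+\infty]$. Take $t_0=0$ if $\lambda_0<+\infty$, and any
$t_0>0$ otherwise. For every $\epsilon>0$ there is $\tau_0>0$, depending only on
$\epsilon,t_0,\lambda_0,\Lambda$, with the following property. If $\tau<\tau_0$
and $D^2u[\rho_0]\succeq-\lambda_0$, then every JKO flow starting from $\rho_0$
satisfies
\[
  D^2u[\rho^\tau_t]\succeq-\frac{1+\epsilon}{Y(t)}\qquad\text{for all }t\geq t_0.
\]
\end{theorem}

We obtain it from an explicit bound at fixed $\tau$. Set
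\[
  \beta=\Big|2-\frac{\Lambda}{\lambda_0}\Big|,\qquad
  \omega(s)=\frac{\beta+2\log(1+s)}{s}\quad(s>0).
\]
The function $\omega$ decreases to $0$ at infinity.

\begin{theorem}[Quantitative estimate]\label{thm:quant}
Suppose that $\tau\Lambda<1$ and $D^2u[\rho_0]\succeq-\lambda_0$, with
$\lambda_0\in(0,+\infty]$. Then every JKO flow starting from $\rho_0$ satisfies
\[
  D^2u[\rho^\tau_t]\succeq-\frac{1}{\big(1-\omega(Y(t)/\tau)\big)\,Y(t)}
\]
at all times $t\geq 0$ such that $Y(t)>0$ and $\omega(Y(t)/\tau)<1$.
\end{theorem}

In particular one can take $\epsilon=O(\tau\log(1/\tau))$ in Theorem
\ref{thm:main}, even when $\rho_0$ is a Dirac mass.

\subsection{Method and related work}

The proof has two new steps.

The first is Proposition \ref{prop:three}. If a Brenier potential fails to be
$\theta$-convex, it provides three equally spaced points that witness the failure
and at which the second differences of the two log-densities can be compared. The
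densities need only be positive and continuous. The spacing is selected by a
penalized maximization and is never sent to zero. The second-order condition at
the maximum, which is what usually requires smoothness, is replaced by
conservation of mass on a superlevel set.

The second is the observation that the change of unknown
$z\mapsto z+2\log(1+z)$ turns the nonlinear recursion into an affine inequality,
which is the explicit Euler scheme for $Y$.

Several ingredients are borrowed. Maximizing second differences of a Brenier
potential and using the concavity of $\log\det$ is the idea behind Caffarelli's
contraction theorem \cite{Caf00}. Increments of finite size are used in this
context by Kolesnikov \cite{Kol}, and in a joint maximum principle for smooth
potentials by Gw\'o\'zd\'z \cite{Gwo}. Three-point maximum principles go back to
Korevaar \cite{Kor}. Lemma \ref{lem:mass} is a periodic form of Alexandrov's
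comparison argument (see \cite[Chapter 2]{Fig} and \cite{McC95}). Lemma
\ref{lem:displacement}, the way it is used to control $V$ and $W$, and the passage
to the reciprocal of the semi-convexity constant all come from \cite{Cou}.

The contraction theorem itself has proofs that avoid regularity theory, by entropic
regularization \cite{FGP,CP,GS} and by convex-order projections \cite{Goz}. The
last of these also uses only the almost everywhere Monge--Amp\`ere equation. Those
results take global bounds on both densities as their input. Here the bound on one
density is the unknown, and we need an inequality at two points matched by the
transport.

\subsection{Organization of the paper}

\begin{itemize}
  \item Section \ref{sec:prelim} states the classical facts that we use and
  derives the optimality condition of the scheme.
  \item Section \ref{sec:three} proves the three-point inequality.
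  \item Section \ref{sec:LYH} deduces the one-step estimate, iterates it, and
  proves Theorems \ref{thm:quant} and \ref{thm:main}.
\end{itemize}

\subsection{Notations and Conventions}

\begin{itemize}
  \item Functions and sets on $\T^d$ are identified with periodic ones on $\R^d$,
  and absolutely continuous measures with their densities. The distance on $\T^d$
  is $d(x,y)$. The $\ell^1$, Euclidean and $\ell^\infty$ norms are $|\cdot|_1$,
  $|\cdot|$ and $|\cdot|_\infty$.
  \item For $h\in\R^d$ we write $\Delta_hf(x)=f(x+h)+f(x-h)-2f(x)$.
  \item For $\alpha\in\R$, the inequality $D^2f\succeq\alpha$ means that $f$ is
  finite and $f-\frac\alpha2|\cdot|^2$ is convex. For continuous $f$, this is
  equivalent to $\Delta_hf\geq\alpha|h|^2$ for all $h$.
  \item For a convex function $f$, $\partial f$ is the subdifferential and $f^*$
  the Legendre transform. In a determinant, $D^2f$ is the Alexandrov Hessian,
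  which exists almost everywhere.
\end{itemize}

\section{Preliminaries on Periodic Transport and on the JKO Scheme}
\label{sec:prelim}

\subsection{Periodic Optimal Transport}

\begin{definition}[Brenier potential]
A \emph{Brenier potential} is a convex function $\Phi:\R^d\to\R$ such that
$\Phi-\frac12|\cdot|^2$ is periodic.
\end{definition}

The subdifferential of a Brenier potential commutes with integer translations, so
$\nabla\Phi$ defines a map of $\T^d$ almost everywhere. The Legendre transform
$\Phi^*$ is again a Brenier potential.

\begin{lemma}[Displacement bound]\label{lem:displacement}
Let $\Phi$ be a Brenier potential with $D^2\Phi\succeq1-E$, where $E\in[0,1]$. If
$x\in\partial\Phi(y)$, then $|x-y|_\infty\leq E/2$.
\end{lemma}

\begin{proof}
Let $\pm e$ be a vector of the canonical basis. Periodicity and strong convexity
give $y\cdot e+\frac12=\Phi(y+e)-\Phi(y)\geq x\cdot e+\frac{1-E}2$.
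\end{proof}

Let $K$ be the set of functions $\psi$ such that $\frac12|\cdot|^2-\psi$ is a
Brenier potential and $\psi(0)=0$. By the lemma with $E=1$, these functions are
equi-Lipschitz, so $K$ is a compact convex subset of $C(\T^d)$. We set
$\psi^c(x)=\min_y\{\frac12d(x,y)^2-\psi(y)\}$. We use the following standard facts.

\begin{theorem}[Duality and change of variables]\label{thm:classical}
Let $\rho,\eta\in\mathcal P(\T^d)$, with $\rho$ absolutely continuous.
\begin{enumerate}
  \item One has
  $\frac12W_2^2(\rho,\eta)=\max_{\psi\in K}\{\int\psi\dd\rho+\int\psi^c\dd\eta\}$.
  If $\psi$ is a maximizer and $\Phi=\frac12|\cdot|^2-\psi$, then
  $(\nabla\Phi)_\#\rho=\eta$.
  \item Suppose that $\rho$ and $\eta$ are positive densities, and that $\Phi$ is a
  Brenier potential with $(\nabla\Phi)_\#\rho=\eta$. Then $v=\Phi^*$ satisfies
  \begin{equation}\label{eq:MA}
    \rho(\nabla v)\det D^2v=\eta\qquad\text{almost everywhere.}
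  \end{equation}
  \item For every Brenier potential $w$ and every Borel function $f\geq0$ on $\T^d$,
  \begin{equation}\label{eq:area}
    \int_{\T^d}f(\nabla w)\det D^2w\dd x\leq\int_{\T^d}f\dd y.
  \end{equation}
\end{enumerate}
\end{theorem}

Item (1) is Kantorovich duality together with Brenier's theorem on the torus
\cite{CE}, \cite[Section 1.3.2]{San}. Items (2) and (3) are the periodic forms of
McCann's change of variables for gradients of convex functions
\cite[Section 4]{McC97}; for (2), see also \cite{CE} and \cite[Theorem 4.8]{Vil}.
Inequality \eqref{eq:area} holds on $\R^d$ for every convex function, and the
periodic form follows by applying it to $f\mathbf 1_{[0,1)^d}$. None of these facts
involves any regularity of the potentials beyond convexity.

\subsection{The JKO Scheme}

The optimality condition below is well known, see \cite[Chapter 8]{San}, or
\cite{JKT} for the dual point of view. We include a proof for completeness. It uses
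Ky Fan's minimax theorem \cite{Fan} in the following form. Let $\mathcal D$ be
convex, let $K$ be compact and convex, and let $\mathcal L:\mathcal D\times K\to\R$
be convex in the first variable, and concave and continuous in the second. Then
$\inf_{\mathcal D}\max_K\mathcal L=\max_K\inf_{\mathcal D}\mathcal L$.

\begin{proposition}[Optimality condition]\label{prop:EL}
Let $\eta\in\mathcal P(\T^d)$ and $\rho\in\Prox_\tau[\eta]$. Then $\rho$ is a
positive continuous density, $\Phi=\frac12|\cdot|^2+\tau u[\rho]$ is a Brenier
potential, and $(\nabla\Phi)_\#\rho=\eta$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the set of probability densities of finite entropy, and let
$P=V+W*\rho$. For $\sigma\in\mathcal D$ and $\psi\in K$, put
\[
  \mathcal L(\sigma,\psi)=\int\Big(\log\sigma+P+\frac\psi\tau\Big)\dd\sigma
  +\frac1\tau\int\psi^c\dd\eta,\qquad
  J(\sigma)=\max_{\psi\in K}\mathcal L(\sigma,\psi).
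\]
By duality, the functional minimized by $\rho$ equals
$J(\sigma)+\frac12\int W*(\sigma-\rho)\dd(\sigma-\rho)$ up to a constant. Since $J$
is convex, testing with $\rho+s(\sigma-\rho)$ gives
$0\leq s(J(\sigma)-J(\rho))+O(s^2)$ as $s\downarrow0$. So $\rho$ minimizes $J$.

The minimax theorem now provides $\psi\in K$ such that
\[
  \mathcal L(\sigma,\psi)\geq J(\rho)\geq\mathcal L(\rho,\psi)
  \qquad\text{for all }\sigma\in\mathcal D.
\]
Taking $\sigma=\rho$ shows that $\psi$ is a maximizer in Theorem
\ref{thm:classical}(1). Moreover $\rho$ minimizes $\mathcal L(\cdot,\psi)$, so it
is proportional to $e^{-P-\psi/\tau}$ by Jensen's inequality. Thus
$\tau u[\rho]+\psi$ is constant, which gives all three claims.
\end{proof}

\begin{remark}\label{rem:normalization}
In \cite{Cou} the energy is displayed without the factor $\frac12$, and $W$ is not
explicitly assumed to be even. Our normalization is the one for which the
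optimality condition used there holds. It plays no further role: what follows
applies to any sequence that satisfies the conclusion of Proposition \ref{prop:EL}
at each step, whether or not $W$ is even.
\end{remark}

\section{A Three-Point Inequality for Brenier Potentials}\label{sec:three}

In this section $\rho$ and $\eta$ are positive continuous probability densities on
$\T^d$, $\Phi$ is a Brenier potential with $(\nabla\Phi)_\#\rho=\eta$, and
$v=\Phi^*$.

\subsection{Comparison of Masses}

If $v$ and $w$ were smooth, at a maximum of $w-v$ we would have
$\rho(\nabla w)\det D^2w\leq\rho(\nabla v)\det D^2v=\eta$. Without smoothness, the
same inequality holds at points that almost achieve the maximum.

\begin{lemma}[Mass comparison]\label{lem:mass}
Let $w$ be a Brenier potential and let $c<\max(w-v)$. Then
$\rho(\nabla w)\det D^2w\leq\eta$ on a subset of positive measure of
$A=\{w-v>c\}$.
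\end{lemma}

\begin{proof}
The set $A$ is periodic, open and nonempty. The set
$A'=\{y:\partial\Phi(y)\subset A\}$ is periodic and open, and it agrees with
$(\nabla\Phi)^{-1}(A)$ up to a null set. Hence $\rho(A')=\eta(A)$.

Let $x\in A$ be a point where $y=\nabla w(x)$ exists. Every $x'\in\partial\Phi(y)$
satisfies $y\in\partial v(x')$, so
\[
  w(x')-w(x)\geq y\cdot(x'-x)\geq v(x')-v(x),
\]
and therefore $x'\in A$. Thus $\nabla w$ maps $A$ into $A'$. By \eqref{eq:area}
with $f=\rho\mathbf 1_{A'}$,
\[
  \int_A\rho(\nabla w)\det D^2w\dd x\leq\rho(A')=\int_A\eta\dd x,
\]
where the integrals are taken on $\T^d$. The claim follows because $A$ has positive
measure.
\end{proof}

\subsection{The Inequality}

\begin{proposition}[Three-point inequality]\label{prop:three}
Let $\theta\in(0,1)$, and suppose that $D^2\Phi\succeq\theta$ fails. Then there are
$y\in\R^d$, $x\in\partial\Phi(y)$ and $k\neq0$ such that
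\[
  \Delta_k\Phi(y)<\theta|k|^2\qquad\text{and}\qquad
  \Delta_{\theta k}\log\eta(x)\leq\Delta_k\log\rho(y).
\]
\end{proposition}

\begin{proof}
Consider the function
\[
  H(x,k)=\Delta_{\theta k}v(x)-\theta|k|^2 .
\]
Let $x\in\partial\Phi(y)$. Add the two Fenchel inequalities
$\Phi(y\pm k)+v(x\pm\theta k)\geq(y\pm k)\cdot(x\pm\theta k)$, and subtract twice
the equality $\Phi(y)+v(x)=x\cdot y$. This gives
\begin{equation}\label{eq:fenchel}
  H(x,k)\geq\theta|k|^2-\Delta_k\Phi(y),
  \quad\text{with equality if }y\pm k\in\partial v(x\pm\theta k).
\end{equation}

\begin{enumerate}
\item \emph{Choice of the increment.}
By \eqref{eq:fenchel} and the hypothesis, $H$ takes a positive value. It is
continuous and periodic in $x$, and $H(x,k)\leq C-\theta(1-\theta)|k|^2$ because
$v-\frac12|\cdot|^2$ is bounded. So $H$ attains a positive maximum. Fix the second
component $k$ of a maximizer; it is nonzero since $H(\cdot,0)=0$. Set $h=\theta k$
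and
\[
  w=\tfrac12\big(v(\cdot+h)+v(\cdot-h)\big).
\]
Then $w$ is a Brenier potential, and $H(\cdot,k)=2(w-v)-\theta|k|^2$.

\item \emph{Comparison of the densities.}
By Lemma \ref{lem:mass} we can choose points $x_j\in[0,1]^d$ with
$H(x_j,k)\to\max H$, such that $\rho(\nabla w)\det D^2w\leq\eta$ at $x_j$ and
\eqref{eq:MA} holds at $x_j\pm h$. Put $y_j^\pm=\nabla v(x_j\pm h)$. The concavity
of $\log\det$ yields
\begin{align*}
  \frac{\eta(x_j+h)\,\eta(x_j-h)}{\rho(y_j^+)\,\rho(y_j^-)}
  &=\det D^2v(x_j+h)\,\det D^2v(x_j-h)\\
  &\leq\big(\det D^2w(x_j)\big)^2
  \leq\frac{\eta(x_j)^2}{\rho\big(\frac12(y_j^++y_j^-)\big)^2}.
\end{align*}
Along a subsequence, $x_j\to x$ and the bounded sequences $y_j^\pm$ converge. Write
their limits as $y\pm\ell$. Then $(x,k)$ maximizes $H$, we have
$y\pm\ell\in\partial v(x\pm h)$, and by continuity of the densities
\[
  \Delta_h\log\eta(x)\leq\Delta_\ell\log\rho(y).
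\]

\item \emph{First-order conditions.}
For all $a,b\in\R^d$, maximality and the subgradient inequalities at $x\pm h$ give
\begin{align*}
  0&\geq H(x+a,k+b)-H(x,k)\\
  &\geq2\big[v(x)+y\cdot a-v(x+a)\big]+2\theta(\ell-k)\cdot b-\theta|b|^2.
\end{align*}
Taking $b=0$ shows that $y\in\partial v(x)$, that is, $x\in\partial\Phi(y)$. Taking
$a=0$ and $b=\ell-k$ shows that $\ell=k$. So equality holds in \eqref{eq:fenchel},
and $\theta|k|^2-\Delta_k\Phi(y)=\max H>0$. \qedhere
\end{enumerate}
\end{proof}

\section{The Li--Yau--Hamilton Estimate along the JKO Scheme}\label{sec:LYH}

\subsection{The One-Step Estimate}

\begin{proposition}[One-step estimate]\label{prop:step}
Let $\eta\in\mathcal P(\T^d)$ and $\rho\in\Prox_\tau[\eta]$, and let $\lambda_1$ be
the least nonnegative number such that $D^2u[\rho]\succeq-\lambda_1$. Then
$\tau\lambda_1\leq1$. If moreover $D^2u[\eta]\succeq-\lambda_0$ with
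$\lambda_0\in[0,+\infty)$, then
\begin{equation}\label{eq:step}
  (1-\tau\Lambda)\,\lambda_1\leq(1-\tau\lambda_1)^2\,\lambda_0.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:EL}, $\Phi=\frac12|\cdot|^2+\tau u[\rho]$ is convex, so
$\tau\lambda_1\leq1$. To prove \eqref{eq:step} we may assume $\lambda_1>0$. Since
$u[\eta]$ is finite and semi-convex, $\eta$ is positive and continuous.

Fix $\lambda\in(0,\lambda_1)$ and let $\theta=1-\tau\lambda\in(0,1)$. Then
$D^2\Phi\succeq\theta$ fails. Take $x,y,k$ from Proposition \ref{prop:three}, and
set $h=\theta k$. The two conclusions of that proposition read
\[
  \Delta_ku[\rho](y)<-\lambda|k|^2,\qquad
  \Delta_h\log\eta(x)\leq\Delta_k\log\rho(y).
\]
With the notation $P_\sigma=V+W*\sigma$, they imply
\begin{equation}\label{eq:split}
\begin{split}
  -\lambda_0\theta^2|k|^2\leq\Delta_hu[\eta](x)\leq-\lambda|k|^2
  &+\underbrace{\Delta_hP_\rho(y)-\Delta_kP_\rho(y)}_{(\mathrm I)}\\
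  &+\underbrace{\Delta_hP_\eta(x)-\Delta_hP_\rho(y)}_{(\mathrm{II})}.
\end{split}
\end{equation}

\begin{enumerate}
\item[(I)] \emph{Change of increment.}
The function $f=P_\rho+\frac{\lambda^*}2|\cdot|^2$ is convex. Hence
$s\mapsto\Delta_{sk}f(y)$ is even and convex, and so nondecreasing for $s\geq0$.
Comparing $s=\theta$ with $s=1$ gives
\[
  (\mathrm I)\leq\lambda^*(1-\theta^2)|k|^2\leq2\lambda^*\tau\lambda_1|k|^2.
\]

\item[(II)] \emph{Change of base point.}
The identity $\Delta_hV(a)=\int_{-1}^1(1-|s|)\,h\cdot D^2V(a+sh)h\dd s$ shows that
$\Delta_hV$ is $L_V|h|^2$-Lipschitz for the norm $|\cdot|_\infty$. Likewise
$\Delta_hW$ is $L_W|h|^2$-Lipschitz. Since $(\nabla\Phi)_\#\rho=\eta$,
\[
  (\mathrm{II})=\Delta_hV(x)-\Delta_hV(y)
  +\int\big[\Delta_hW(x-\nabla\Phi(z))-\Delta_hW(y-z)\big]\dd\rho(z).
\]
By Lemma \ref{lem:displacement} with $E=\tau\lambda_1$, both $|x-y|_\infty$ and
$|\nabla\Phi(z)-z|_\infty$ are at most $\tau\lambda_1/2$. Therefore
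\[
  (\mathrm{II})\leq\big(\tfrac12L_V+L_W\big)\tau\lambda_1|h|^2
  \leq L^*\tau\lambda_1|k|^2.
\]
\end{enumerate}
Dividing \eqref{eq:split} by $|k|^2$, we obtain
$\lambda\leq(1-\tau\lambda)^2\lambda_0+\tau\Lambda\lambda_1$. Let
$\lambda\uparrow\lambda_1$.
\end{proof}

\begin{remark}
If the factors $1-\theta^2$ and $|h|^2=\theta^2|k|^2$ are kept, the same proof
gives, with $E=\tau\lambda_1$,
\[
  \lambda_1\leq(1-E)^2\lambda_0+\lambda^*E(2-E)+L^*E(1-E)^2.
\]
This implies the one-step inequality of \cite[Theorem 4.2]{Cou}, which has $1-E$ in
place of the last factor $(1-E)^2$.
\end{remark}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
For $n\geq1$, let $\lambda_n$ be the least nonnegative number such that
$D^2u[\rho^\tau_n]\succeq-\lambda_n$. Put $q=1-\tau\Lambda\in(0,1]$, and
$z_n=1/(\tau\lambda_n)\in[0,+\infty]$ for $n\geq0$. Proposition \ref{prop:step}
says that $z_{n+1}\geq1$ and
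\begin{equation}\label{eq:rec}
  qz_n\leq\frac{(z_{n+1}-1)^2}{z_{n+1}}=z_{n+1}-2+\frac1{z_{n+1}}.
\end{equation}
This holds trivially if $z_n=0$, which is the case of a general initial measure. If
$z_{n+1}=+\infty$, the right-hand side is understood as $+\infty$.

\begin{enumerate}
\item \emph{An affine recursion.}
The function $g(z)=z+2\log(1+z)$ is increasing and concave on $[0,+\infty)$, with
$g(0)=0$; we set $g(+\infty)=+\infty$. For $z\geq1$ we have $g'(z)\geq1+1/z$, so
concavity gives
\[
  g(z)-g\Big(z-2+\frac1z\Big)\geq\Big(1+\frac1z\Big)\Big(2-\frac1z\Big)\geq2.
\]
Together with \eqref{eq:rec}, this yields
\[
  g(z_{n+1})\geq g(qz_n)+2\geq q\,g(z_n)+2.
\]

\item \emph{Comparison with $Y$.}
Since $Y'(t)=(2-\Lambda/\lambda_0)e^{-\Lambda t}$, we have $|Y'|\leq\beta$ and
$|Y''|\leq\Lambda\beta$. By Taylor's formula,
$Y(t+\tau)\leq qY(t)+2\tau+\Lambda\beta\tau^2$. Hence $\zeta=Y/\tau-\beta$
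satisfies
\[
  \zeta(t+\tau)\leq q\,\zeta(t)+2\quad\text{for }t\geq0,\qquad
  \zeta(t)\leq z_0\leq g(z_0)\quad\text{for }0\leq t<\tau.
\]
By induction on $n$, we get $g(z_n)\geq\zeta(t)$ for all $t\in[n\tau,(n+1)\tau)$.

\item \emph{Conclusion.}
Take such a $t$, with $s=Y(t)/\tau>0$. We have shown that
$z_n+2\log(1+z_n)\geq s-\beta$. Either $z_n\geq s$, or
$\log(1+z_n)\leq\log(1+s)$. In both cases
\[
  z_n\geq s-\beta-2\log(1+s)=(1-\omega(s))\,s.
\]
If $\omega(s)<1$, this is the claimed bound on $\lambda_n=1/(\tau z_n)$. \qedhere
\end{enumerate}
\end{proof}

\subsection{The Asymptotic Estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $Y$ is monotone and tends to $2/\Lambda\in(0,+\infty]$. So for
$t\geq t_0$ we have $Y(t)\geq m:=\min(Y(t_0),2/\Lambda)>0$. Choose $\tau_0>0$ such
that
\[
  \tau_0\Lambda<1\qquad\text{and}\qquad
  \omega(m/\tau_0)\leq\frac{\epsilon}{1+\epsilon}.
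\]
Since $\omega$ is decreasing, $1-\omega(Y(t)/\tau)\geq1/(1+\epsilon)$ for all
$\tau<\tau_0$ and $t\geq t_0$. Theorem \ref{thm:quant} gives the result.
\end{proof}

\begin{remark}
When $\lambda_0<+\infty$, the logarithm in the error can be removed. For small
$\tau$, Theorem \ref{thm:main} with $\epsilon=1$ gives $1/z_n\leq2\tau/m$ for all
$n$. Then \eqref{eq:rec} implies $z_{n+1}\geq qz_n+2(1-\tau/m)$, and the same
induction gives $z_n\geq(1-\tau/m)\zeta(t)$ for $t\in[n\tau,(n+1)\tau)$. So
$\epsilon=O(\tau)$ is admissible in this case.
\end{remark}

\begin{remark}
As in \cite{Cou}, the estimate passes to the limit. Suppose that $t>0$ and that
$\rho^\tau_t\to\rho_t$ narrowly along a sequence $\tau\to0$. By Theorem
\ref{thm:main} and Lemma \ref{lem:displacement}, the functions $\log\rho^\tau_t$
are equi-Lipschitz for small $\tau$, and each of them vanishes somewhere. Hence
$u[\rho^\tau_t]\to u[\rho_t]$ uniformly, and $D^2u[\rho_t]\succeq-1/Y(t)$.
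\end{remark}

\begin{thebibliography}{99}

\bibitem{Caf92}
L.~A. Caffarelli, \emph{The regularity of mappings with a convex potential},
J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

\bibitem{Caf00}
L.~A. Caffarelli, \emph{Monotonicity properties of optimal transportation and the
FKG and related inequalities}, Comm. Math. Phys. \textbf{214} (2000), 547--563;
erratum, \textbf{225} (2002), 449--450.

\bibitem{CP}
S.~Chewi and A.-A. Pooladian, \emph{An entropic generalization of Caffarelli's
contraction theorem via covariance inequalities}, C. R. Math. Acad. Sci. Paris
\textbf{361} (2023), 1471--1482.

\bibitem{CE}
D.~Cordero-Erausquin, \emph{Sur le transport de mesures p\'eriodiques},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 199--202.

\bibitem{Cou}
F.~Coudreuse, \emph{Li-Yau-Hamilton inequality on the JKO scheme for the
Granular-Medium equation}, arXiv:2510.09231 (2025).

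\bibitem{Cou2}
F.~Coudreuse, \emph{An Aronson-B\'enilan / Li-Yau estimate in the JKO scheme in
small dimension}, arXiv:2604.04169 (2026).

\bibitem{Fan}
K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953),
42--47.

\bibitem{FGP}
M.~Fathi, N.~Gozlan and M.~Prod'homme, \emph{A proof of the Caffarelli contraction
theorem via entropic regularization}, Calc. Var. Partial Differential Equations
\textbf{59} (2020), Paper No.~96.

\bibitem{Fig}
A.~Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European
Mathematical Society, 2017.

\bibitem{Goz}
N.~Gozlan, \emph{Presenting a proof of Caffarelli's contraction theorem via
convex-order projections}, arXiv:2612.13123 (2026).

\bibitem{GS}
N.~Gozlan and M.~Sylvestre, \emph{Global regularity estimates for optimal transport
via entropic regularisation}, arXiv:2501.11382 (2025).

\bibitem{Gwo}
M.~Gw\'o\'zd\'z, \emph{Caffarelli estimates under Lipschitz perturbations},
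arXiv:2609.04052 (2026).

\bibitem{Ham}
R.~S. Hamilton, \emph{A matrix Harnack estimate for the heat equation},
Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem{JKT}
M.~Jacobs, I.~Kim and J.~Tong, \emph{The $L^1$-contraction principle in optimal
transport}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2022).

\bibitem{JKO}
R.~Jordan, D.~Kinderlehrer and F.~Otto, \emph{The variational formulation of the
Fokker--Planck equation}, SIAM J. Math. Anal. \textbf{29} (1998), 1--17.

\bibitem{Kol}
A.~V. Kolesnikov, \emph{Global H\"older estimates for optimal transportation},
Math. Notes \textbf{88} (2010), 678--695.

\bibitem{Kor}
N.~J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary
value problems}, Indiana Univ. Math. J. \textbf{32} (1983), 603--614.

\bibitem{Lee}
P.~W.~Y. Lee, \emph{A Harnack inequality for the Jordan--Kinderlehrer--Otto scheme},
J. Evol. Equ. \textbf{18} (2018), 143--152.

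\bibitem{LY}
P.~Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator},
Acta Math. \textbf{156} (1986), 153--201.

\bibitem{McC95}
R.~J. McCann, \emph{Existence and uniqueness of monotone measure-preserving maps},
Duke Math. J. \textbf{80} (1995), 309--323.

\bibitem{McC97}
R.~J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math.
\textbf{128} (1997), 153--179.

\bibitem{San}
F.~Santambrogio, \emph{Optimal Transport for Applied Mathematicians},
Birkh\"auser, 2015.

\bibitem{Vil}
C.~Villani, \emph{Topics in Optimal Transportation}, Graduate Studies in
Mathematics 58, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
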